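\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{How to beat the optimal rank rule\\ (the game of googol with general loss)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the game of googol, $n$ distinct numbers chosen by an adversary are shown in random order. A player stops at one of them and pays a loss that is nondecreasing in its rank. The best rule based on relative ranks is minimax. Samuels asked whether the adversary can randomise so that seeing the numbers gives no advantage at all. We answer this for every $n$ and every loss: it is possible if and only if an explicit finite system of linear inequalities has a solution. We then show that, among nonconstant losses of moderate growth, best choice is the only one for which the answer is positive for large $n$. For all the others, including the expected rank, a strategy with one random threshold beats the rank rule on every set of numbers. The proof passes through a stopping problem with an unknown number of random arrivals.
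\end{abstract}

\section{Introduction}

Pierre writes $n$ distinct numbers on cards, which are shuffled and shown to Alice one by one. She must keep exactly one card, and cannot return to a card she has passed. If her number has rank $i$ among all $n$, she pays $q(i)$, where $q(1)\leq q(2)\leq\cdots$. The best choice problem has $q(1)<q(2)=q(3)=\cdots$. Other classic cases are the expected rank $q(i)=i$ \cite{CMRS} and the choice of one of the $M$ best \cite{GZ}.

Alice may ignore the numbers and use only the relative ranks. The optimal rule $\rho$ of this kind has a risk $v_n$ that does not depend on what Pierre writes. It is tempting to think that she can do no better, since she knows nothing about the numbers. For $n=2$ this is false. By comparing the first number with a random threshold she improves on $\rho$ for every pair of numbers \cite{Cover, Guess}.

Samuels asked when Pierre has a mixed strategy against which $\rho$ is optimal among all stopping rules (see \cite{Sam81, Sam89, GK}). Such a strategy is called \emph{noninformative}. For best choice, Ferguson \cite{Ferguson} showed that Pierre can make Alice's advantage arbitrarily small, and Gnedin \cite{googol} constructed a noninformative distribution for each $n>2$. For general loss, Gnedin and Krengel \cite{GK} gave necessary and sufficient conditions for a given distribution to be noninformative. They showed that for each $n$ some losses admit no such distribution, and they beat $\rho$ in the expected rank problem for $n$ even. In that case, as for two cards, the rank rule meets a position where stopping and continuing are exactly equally good. Gravin, Sun and Tang \cite{GST} proved that the advantage can be made arbitrarily small in every problem with an ordinal objective, so the game always has value $v_n$. To our knowledge, the existence of a noninformative distribution has remained undecided for general loss, and in particular for the expected rank with general odd $n$.

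Our starting point is Gnedin's study \cite{beat} of best choice with an unknown number of random arrivals. It asks whether Pierre has a minimax strategy, and whether Alice's minimax strategy, the $1/e$-strategy of Bruss \cite{Bruss}, can be beaten. We take up the same two questions for the game of googol, and show that
\begin{itemize}
\item[(i)] for every $n$ and $q$, the existence of a noninformative distribution is equivalent to the solvability of an explicit finite system of linear inequalities,
\item[(ii)] a second finite system decides whether $\rho$ can be beaten on every set of numbers, and if it can, then $n-1$ random thresholds suffice,
\item[(iii)] for every nonconstant loss of moderate growth other than best choice, and all large $n$, one random threshold suffices to beat $\rho$ on every set of numbers,
\item[(iv)] for the expected rank, a noninformative distribution exists for $n=5$, but exists for only finitely many $n$.
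\end{itemize}
The class in (iii) includes all bounded losses and all powers of the rank. Thus the two-card paradox is the typical situation in long secretary problems, and the theorem of \cite{googol} describes the only exception in this class.

The link with \cite{beat} is the following. A threshold marks the $m$ best items, and $m$ is unknown to Alice. For large $n$ the marked items arrive at independent uniform times. Pierre therefore needs a prior measure on $m$ that leaves Alice indifferent at each cutoff of the rank rule. For best choice there is one cutoff, $1/e$, and the improper uniform prior does the job \cite{Stewart}. We prove that no prior does once there are two cutoffs.

The proof of (iii) uses compactness and gives no explicit bound on $n$. For the expected rank each single $n$ can be decided by (i), but we have not determined the full list of exceptional values.

\section{Strategies of the players}

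We take the numbers to be positive and regard smaller numbers as better. A pure strategy of Pierre is a vector $x=(x_1<\cdots<x_n)$, so $x_i$ has rank $i$. A mixed strategy is a distribution $\mu$ of such vectors. A strategy of Alice is a randomised stopping rule $\tau\leq n$. Its risk is denoted by $L(\tau,x)$, or by $L(\tau,\mu)$ for the average.

\begin{define}
The distribution $\mu$ is \emph{noninformative} if $L(\tau,\mu)\geq v_n$ for all $\tau$. The strategy $\tau$ \emph{strongly dominates} $\rho$ if $L(\tau,x)<v_n$ for all $x$.
\end{define}

Let $\cM_k$ be the space of finite signed measures on $\{0\leq y_1\leq\cdots\leq y_k\}$, with the total variation norm. Equal coordinates are allowed here. For a nondecreasing sequence $f=(f_1,\dots,f_l)$ with entries in $\{0,\dots,k\}$, put $y_f=(y_{f_1},\dots,y_{f_l})$, where $y_0=0$. Let $\nu_f\in\cM_l$ be the image of $\nu\in\cM_k$ under $y\mapsto y_f$. Sets of integers are identified with increasing sequences. The letters $c,C$ denote positive constants that may change from line to line.

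\subsection{Deviations from the rank rule}

Let $I=\{i_1<\cdots<i_k\}$ be the set of ranks of the first $k$ items. It is uniformly distributed, and the order of these $k$ items is independent of $I$ and of the later items. Let $c_k$ be the least risk of a rank rule that passes $k$ items. We fix the version of $\rho$ that accepts relative rank $j$ at stage $k<n$ if and only if $\E q(i_j)<c_k$. Since $\E q(i_k)\geq n^{-1}\sum_{i\leq n}q(i)\geq c_k$, this rule reaches every stage with positive probability.

Let $c(I)$ be the expected loss, given $I$, of passing $k$ items and then following $\rho$. For $1\leq j\leq k<n$, the cost of a single deviation from $\rho$ is
$$
e_{kj}(I)=\begin{cases}c(I)-q(i_j),&\text{if $\rho$ accepts relative rank $j$ at stage $k$},\\ q(i_j)-c(I),&\text{otherwise}.\end{cases}
$$
We have $\sum_I e_{kj}(I)\geq0$. Call $(k,j)$ \emph{neutral} if this sum is zero. Define $T_{kj}:\cM_n\to\cM_k$ by
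$$T_{kj}\mu=\sum_{|I|=k}e_{kj}(I)\,\mu_I .$$
The last assertion of the next lemma is a condition of the kind found in \cite{GK}.

\begin{lemma}\label{dev}
For each $\tau$ there are measurable functions $\psi_{kj}$ with values in $[0,1]$ such that
\begin{equation}\label{diff}
L(\tau,x)-v_n=\sum_{k,j}\sum_{|I|=k}e_{kj}(I)\,\psi_{kj}(x_I).
\end{equation}
Conversely, for some $c>0$, every family of measurable functions with values in $[0,c]$ arises in this way. Hence $\mu$ is noninformative if and only if $T_{kj}\mu\geq0$ for all $k,j$.
\end{lemma}

\begin{proof}
Let $\tau_k$ follow $\tau$ at the first $k$ stages and $\rho$ afterwards. The rules $\tau_k$ and $\tau_{k-1}$ differ only if $\tau$ reaches stage $k$ and deviates there. The probability that this happens with relative rank $j$ and set of ranks $I$ depends only on $x_I$. Call it $\psi_{kj}(x_I)$. The conditional difference of risks is $e_{kj}(I)$, and summation gives \eqref{diff}.

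For the converse, choose $k$ uniformly from $\{1,\dots,n-1\}$ and follow $\rho$ except at stage $k$. There, on seeing the set of numbers $y$ and relative rank $j$, deviate with probability $(n-1)k\binom nk\psi_{kj}(y)/\Prob(\rho\geq k)$. The last assertion follows by integrating \eqref{diff}.
\end{proof}

\subsection{Threshold strategies}

Suppose Alice draws $r-1$ independent exponential thresholds. She codes a number by the letter $s\in\{1,\dots,r\}$ if exactly $s-1$ thresholds are at most that number. A \emph{threshold strategy} uses only these letters and the relative ranks. The coding turns $x$ into a \emph{word}, meaning a nondecreasing sequence $f\in\{1,\dots,r\}^n$.

A nonnegative weight $\pi$ on the words is an element of $\cM_n$. Call it \emph{feasible} if all $T_{kj}\pi$ are nonnegative. This is the finite system
\begin{equation}\label{LP}
(T_{kj}\pi)(g)=\sum_{|I|=k}e_{kj}(I)\sum_{f:\,f_I=g}\pi(f)\ \geq\ 0,
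\end{equation}
where $1\leq j\leq k<n$ and $g\in\{1,\dots,r\}^k$ is nondecreasing.

\begin{lemma}\label{farkas}
If some word $f^*$ has $\pi(f^*)=0$ for every feasible $\pi$, then a strategy with $r-1$ thresholds strongly dominates $\rho$.
\end{lemma}

\begin{proof}
By Farkas' lemma there are $\lambda_{kj}(g)\geq0$ such that $\sum_{k,j}\sum_I e_{kj}(I)\lambda_{kj}(f_I)$ is nonpositive for all words $f$ and negative for $f^*$. Given the thresholds, apply Lemma \ref{dev} with $\psi_{kj}(y)$ a small multiple of $\lambda_{kj}$ evaluated at the code of $y$. Every $x$ is coded as $f^*$ with positive probability.
\end{proof}

\subsection{Nearly noninformative numbers}

The following fact is known \cite{JSC, GST}. We include a short proof in the spirit of the Ramsey argument of \cite{MSM}.

\begin{lemma}\label{osi}
For each $\delta>0$ there is a random vector $0<U_1<\cdots<U_n<\delta$, with a density, such that the laws of $U_I$ and $U_J$ are within $\delta$ in norm whenever $|I|=|J|$.
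\end{lemma}

\begin{proof}
Minimise $\sum_{|I|=|J|}\|\mu_I-\mu_J\|$ over distributions $\mu$ on $n$-subsets of $\{1,\dots,N\}$. By the minimax theorem the minimum equals
$$\max_{|\varphi_{IJ}|\leq1}\ \min_x\sum_{|I|=|J|}\bigl(\varphi_{IJ}(x_I)-\varphi_{IJ}(x_J)\bigr).$$
Round the functions down to multiples of $\eta>0$. For $N\geq N(n,\eta)$, Ramsey's theorem gives an $x$ on whose subsets each rounded function is constant. So the minimum is at most $4^n\eta$. Take $\eta=4^{-n}\delta$, let $X$ have a minimising distribution, and set $U_i=\delta(X_i-\xi_i)/N$ with independent $\xi_i$ uniform on $(0,1)$.
\end{proof}

By \eqref{diff}, playing $U$ holds Alice's advantage to $O(\delta)$. So the value of the game is $v_n$, and the noninformative distributions are exactly Pierre's minimax strategies.

We use $U$ to separate equal coordinates. For $\nu\in\cM_k$, let $K_\delta\nu$ be the convolution of $\nu$ with the law of $(U_1,\dots,U_k)$. This measure has a density on $\{0<y_1<\cdots<y_k\}$. The operator $K_\delta$ is positive, has norm one, and satisfies
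\begin{gather}
\|T_{kj}K_\delta\sigma-K_\delta T_{kj}\sigma\|\leq C\delta\|\sigma\|\quad\text{for all }\sigma\in\cM_n,\label{comm}\\
\|K_\delta\nu-\nu\|\to0\ \text{ as }\delta\to0,\quad\text{if $\nu$ has a density}.\label{approx}
\end{gather}
Here \eqref{comm} follows from Lemma \ref{osi}, and \eqref{approx} from the continuity of translations in $L^1$.

\section{Saddle points and dominance}

\begin{thm}\label{main1}
Let $n\geq2$, let $q$ be nondecreasing, and consider the system \eqref{LP} with $r=n$ letters.
\begin{itemize}
\item[\rm(i)] A noninformative distribution exists if and only if some feasible $\pi$ satisfies
\begin{gather}
\pi(1,2,\dots,n)>0,\label{A}\\
(T_{kj}\pi)(1,2,\dots,k)>0\quad\text{for every $(k,j)$ that is not neutral}.\label{B}
\end{gather}
The distribution can then be chosen to have a positive density.
\item[\rm(ii)] The rule $\rho$ is strongly dominated if and only if no feasible $\pi$ satisfies \eqref{A}. It is then strongly dominated by a strategy with $n-1$ thresholds.
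\end{itemize}
\end{thm}

To construct the distribution we start from an arbitrary density and keep adding mass to repair the inequalities of Lemma \ref{dev}. For a neutral pair the inequality is in fact an equation, and the next lemma deals with these.

\begin{lemma}\label{inv}
Let $P$ be a set of pairs $(k,j)$. There is a constant $C$ such that for each $\mu\in\cM_n$ some $\sigma\in\cM_n$ satisfies
$$T_{kj}\sigma=T_{kj}\mu\ \text{ for }(k,j)\in P,\qquad \|\sigma\|\leq C\sum_{(k,j)\in P}\|T_{kj}\mu\|.$$
\end{lemma}

\begin{proof}
For $r\geq0$ and $z=(z_1<\cdots<z_r)$ with positive entries, put $a_i(y)=\min\{a:y_a\geq z_i\}$, with $\min\varnothing=\infty$. For $\nu\in\cM_k$ define a vector $\nu^z$, indexed by the $r$-subsets $A$ of $\{1,\dots,k\}$, by
$$\nu^z(A)=\nu\{y:(a_1(y),\dots,a_r(y))=A\}.$$
For $r=0$ this is the total mass.

\emph{The vectors $\nu^z$ determine $\nu$.} Suppose they all vanish. We show by induction on $r$ that the image of $\nu$ under $(a_1,\dots,a_r)$ is zero for all $z$, which implies $\nu=0$. If it is not zero, take the lexicographically smallest sequence $a$ of nonzero mass. It is not an $r$-subset of $\{1,\dots,k\}$, so $a_i=a_{i+1}$ for some $i\leq r$, where $a_{r+1}=\infty$. Summation over the $i$th coordinate gives zero by induction. Hence some other sequence of nonzero mass differs from $a$ only at place $i$. It is nondecreasing, so its $i$th entry is smaller than $a_i$, a contradiction.

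\emph{The maps $\nu\mapsto\nu_f$ act by matrices.} We have $(\nu_f)^z=M_r(f)\nu^z$, where the entry $(B,A)$ of $M_r(f)$ is $1$ if $f_{b_i-1}<a_i\leq f_{b_i}$ for all $i$ (with $f_0=0$), and is $0$ otherwise. This matrix does not depend on $z$.

\emph{All families of matrices occur.} Let $f$ range over the $\binom{n+k}{k}$ nondecreasing sequences in $\{0,\dots,k\}^n$, and consider the linear map
$$s\ \longmapsto\ \Bigl(\sum_f s(f)M_r(f)\Bigr)_{r=0}^k .$$
If $s$ is in its kernel and $\nu$ is the unit mass at $(1,\dots,k)$, then $\sum_f s(f)\nu_f=0$ by the previous two steps. As $\nu_f$ is the unit mass at $f$, we get $s=0$. The target has dimension $\sum_r\binom nr\binom kr=\binom{n+k}k$, so the map is onto.

Now stack the vectors $(T_{kj}\mu)^z$, $(k,j)\in P$, into one vector $\mathbf T_r\mu^z$. Choose matrices $\mathbf S_r$ with $\mathbf T_r\mathbf S_r\mathbf T_r=\mathbf T_r$. There are coefficients $s_{kj}(f)$ such that, for all $r$, the block of $\mathbf S_r$ belonging to $(k,j)$ is $\sum_f s_{kj}(f)M_r(f)$. Put
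$$\sigma=\sum_{(k,j)\in P}\sum_f s_{kj}(f)\,(T_{kj}\mu)_f .$$
Then $\sigma^z=\mathbf S_r\mathbf T_r\mu^z$, whence $\mathbf T_r\sigma^z=\mathbf T_r\mu^z$ for all $z$. The norm bound is immediate.
\end{proof}

\paragraph{Remark} The third step is a form of the known decomposition of the algebra of monotone maps of a chain, fixing its least element, into matrix algebras \cite{BT}.

\begin{proof}[Proof of Theorem \ref{main1}]
(i) \emph{Necessity.} Let $\mu$ be noninformative. Coding by fixed thresholds commutes with every $T_{kj}$, so it maps $\mu$ to a feasible weight. Each strictly increasing positive $k$-vector, $k\leq n$, is coded as $(1,\dots,k)$ by some $n-1$ rational thresholds. Hence one of countably many codings gives \eqref{A}. If $(k,j)$ is not neutral, then $T_{kj}\mu$ is a nonnegative measure of positive mass on strictly increasing vectors, so some coding gives \eqref{B} for this pair. The sum of these finitely many weights is the required $\pi$.

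\emph{Sufficiency.} Scale $\pi$ so that the quantities in \eqref{A} and \eqref{B} are at least $1$. For nonnegative $\nu\in\cM_n$ put $\Pi\nu=\sum_f\pi(f)\nu_f$. Then $T_{kj}\Pi\nu=\sum_g(T_{kj}\pi)(g)\,\nu_g$, and therefore
\begin{equation}\label{Pi}
\Pi\nu\geq\nu,\qquad
T_{kj}\Pi\nu\geq\begin{cases}0,&(k,j)\text{ neutral},\\ \nu_{(1,\dots,k)},&\text{otherwise}.\end{cases}
\end{equation}

Let $\mu\in\cM_n$ have a nonnegative density. Its \emph{defect} is $d(\mu)=\sum_{k,j}\|(T_{kj}\mu)^-\|$. For a neutral pair $T_{kj}\mu$ has total mass zero, so its norm is at most $2d(\mu)$. By Lemma \ref{inv} there is $\sigma_1\in\cM_n$ with $\|\sigma_1\|\leq Cd(\mu)$ and $T_{kj}(\mu+\sigma_1)=0$ for all neutral pairs.

For each of the other pairs, lift $(T_{kj}(\mu+\sigma_1))^-$ to $\cM_n$ by repeating the last coordinate. Let $\nu$ be the sum of these lifts and of $|\sigma_1|$, and put $\sigma=\sigma_1+\Pi\nu$. By \eqref{Pi},
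$$\sigma\geq0,\qquad\|\sigma\|\leq Cd(\mu),\qquad T_{kj}(\mu+\sigma)\geq0\ \text{ for all }k,j,$$
where $C$ does not depend on $\mu$.

The measure $\sigma$ may charge vectors with equal coordinates, so we use $\mu'=\mu+K_\delta\sigma$ instead of $\mu+\sigma$. We have
$$T_{kj}\mu'=K_\delta T_{kj}(\mu+\sigma)+(T_{kj}\mu-K_\delta T_{kj}\mu)+(T_{kj}K_\delta\sigma-K_\delta T_{kj}\sigma).$$
The first term is nonnegative. The other two tend to zero with $\delta$, by \eqref{approx} and \eqref{comm}. So if $d(\mu)>0$, a small enough $\delta$ gives a measure $\mu'$ with a density such that
$$\mu'\geq\mu,\qquad\|\mu'-\mu\|\leq Cd(\mu),\qquad d(\mu')\leq d(\mu)/2 .$$
Start from any positive density and iterate. The measures increase and converge in norm to a finite measure with a positive density and defect zero. After normalisation it is noninformative by Lemma \ref{dev}.

(ii) If no feasible weight satisfies \eqref{A}, apply Lemma \ref{farkas}. Conversely, let $\pi$ be feasible with $\pi(1,\dots,n)\geq1$, and suppose $L(\tau,\cdot)\leq v_n$. Take $\nu$ with a positive density. As before, $\Pi\nu\geq\nu$ and $T_{kj}\Pi\nu\geq0$. By \eqref{diff} and \eqref{comm},
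$$\int(L(\tau,\cdot)-v_n)\,dK_\delta\nu\ \geq\ \int(L(\tau,\cdot)-v_n)\,dK_\delta\Pi\nu\ \geq\ -C\delta .$$
Letting $\delta\to0$ gives $L(\tau,x)=v_n$ for almost every $x$.
\end{proof}

\section{Beating the rank rule with one threshold}

Now fix a nondecreasing loss on all positive integers, and write $q(\infty)=\lim q(i)$. We say that it has \emph{moderate growth} if, after adding a constant,
\begin{equation}\label{growth}
1\leq q(i)\leq Ci^p,\qquad q(i+1)\leq Cq(i),\qquad i\geq1,
\end{equation}
for some $C,p$.

\begin{thm}\label{main2}
Suppose $q$ has moderate growth and $q(2)<q(\infty)$. Then for all sufficiently large $n$ the rule $\rho$ is strongly dominated by a strategy with one threshold.
\end{thm}

Combining this with \cite{googol} gives the following.

\begin{cor}
For a nonconstant loss of moderate growth, the game of googol has a saddle point for infinitely many $n$ if and only if the loss is that of best choice.
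\end{cor}

The proof of the theorem occupies the rest of this section. Put $M=\sup\{j:q(j)<q(\infty)\}$, so $2\leq M\leq\infty$.

\subsection{The infinite problem}

Let items of ranks $1,2,\dots$ arrive at independent uniform times in $[0,1]$. Let $N_m(t)$ be the number of the $m$ best that have arrived by time $t$, and $Y_j(t)$ the rank of the $j$th best arrival by that time. The gaps $G_j=Y_j(t)-Y_{j-1}(t)$, with $Y_0=0$, are independent and geometric with parameter $t$. Put $Q_j(t)=\E q(Y_j(t))$. Let $v(t)$ be the least risk of a rank rule that stops after time $t$, where failure to stop costs $q(\infty)$.

We use the following classical results for nonconstant losses of polynomial growth \cite{Mucci1, Mucci2, GS, Gianini}; see also the survey \cite{Survey}.
\begin{itemize}
\item[(a)] On $[0,1)$ the function $v$ is continuous, nondecreasing and less than $q(\infty)$, and $v(1-)=q(\infty)$.
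\item[(b)] For each integer $j\leq M$ the equation $Q_j(t)=v(t)$ has a unique root $t_j\in(0,1)$. The rule that accepts relative rank $j$ from time $t_j$ on, when started at time $t$, attains $v(t)$.
\item[(c)] With $n$ items, $\rho$ accepts relative rank $j$ exactly at the stages $k\geq k_j$, and $k_j/n\to t_j$ for $j\leq M$.
\end{itemize}
Since $Q_j<Q_{j+1}$, the cutoffs $t_j$ increase strictly. If $M=\infty$ they tend to $1$, because $v(t_j)\geq q(j)$. If $M<\infty$ we put $t_{M+1}=1$, and note that $k_j=n$ for $j>M$.

For $t_j\leq t\leq t_{j+1}$, let $Z_j(t)$ be the rank of the first arrival in $(t,t_{j+1}]$ of relative rank at most $j$. If there is none, let $Z_j(t)=Y_{j+1}(t_{j+1})$. The relative ranks up to time $t$ are independent of $(Y_i(t))_{i\geq1}$, so (b) gives $\E q(Z_j(t))=v(t)$. In particular
$$\Delta_j=q(Y_j(t_j))-q(Z_j(t_j))$$
has mean zero.

\subsection{An unknown number of marked arrivals}

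For a sequence $\pi_1,\pi_2,\ldots\geq0$ and $a\geq1$ define
$$w_a(t)=\sum_{m}\pi_m1\{N_m(t)=a\}=\sum_{m=Y_a(t)}^{Y_{a+1}(t)-1}\pi_m .$$

\begin{prop}\label{limit}
If the conclusion of Theorem \ref{main2} fails, then there is a nonzero sequence with $0\leq\pi_m\leq C(1-t_1)^{-m}$ such that
\begin{equation}\label{eq}
\E[\Delta_j\,w_a(t_j)]=0\qquad\text{for all integers }1\leq j\leq M,\ a\geq1 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{farkas}, for infinitely many $n$ every word in two letters is charged by some feasible weight. Adding these gives a strictly positive feasible weight. Let $\pi^n_m$ be the weight of the word with $m$ ones. We write $Y_j[k]$ and $N_m[k]$ for the analogues of $Y_j(t)$ and $N_m(t)$ at stage $k$, and $Z^*[k]$ for the rank chosen by $\rho$ when started after stage $k$. Put
$$\langle\,\Xi\,\rangle_{k,a}=\sum_m\pi^n_m\,\E[\,\Xi\,;N_m[k]=a].$$
Feasibility says that
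\begin{equation}\label{feas}
\langle q(Y_j[k])-q(Z^*[k])\rangle_{k,a}\ \begin{cases}\leq0,&k_j\leq k<n,\\ \geq0,&j\leq k<k_j.\end{cases}
\end{equation}
Below, $j$ and $a$ are fixed and $n$ is large. Constants do not depend on $n$ or $m$.

\emph{Step 1: two neighbouring cutoffs.} Let $Z_j[k,l]$ be the rank of the first item of relative rank at most $j$ at stages $k+1,\dots,l$, or $Y_{j+1}[l]$ if there is none. Put $D_{j,a}(k,l)=\langle q(Y_j[k])-q(Z_j[k,l])\rangle_{k,a}$. We claim that for $j<M$
\begin{equation}\label{sand}
D_{j,a}(k_j,\,k_{j+1}-1)\ \leq\ 0\ \leq\ D_{j,a}(k_j-1,\,k_{j+1}).
\end{equation}
For both pairs $(k,l)$ we have $Z_j[k,l]=Z^*[k]$, except on the event $E$ that $\rho$ passes all items at stages $k+1,\dots,l$. On $E$ the two ranks are $Y_{j+1}[l]$ and $Z^*[l]$. Given $N_m[l]=b$, the event $E\cap\{N_m[k]=a\}$ depends only on the order of the first $l$ items, and its probability $\beta_b$ does not depend on $m$. Thus
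$$\langle q(Z_j[k,l])-q(Z^*[k])\rangle_{k,a}=\sum_b\beta_b\,\langle q(Y_{j+1}[l])-q(Z^*[l])\rangle_{l,b},$$
and \eqref{sand} follows from \eqref{feas}. For $j=M<\infty$ the same inequalities hold with $l=n$ on both sides, since then $q(Z_M[k,n])=q(Z^*[k])$.

\emph{Step 2: tightness.} Take $k=k_1$ and $l=k_2-1$. We show that for $a\geq1$, whenever the condition has positive probability,
\begin{equation}\label{log}
\E\bigl[q(Y_1[k])-q(Z_1[k,l])\,\big|\,N_m[k]=a\bigr]\ \geq\ \frac{c\log m-C}{m}.
\end{equation}
Under this condition $Y=Y_1[k]$ is the least element of a uniform $a$-subset of $\{1,\dots,m\}$. So $\Prob(Y=y)\leq a/m$, and $\Prob(Y=y)\geq c/m$ if $y\leq m/2$ and $m\geq4a$. Let $V=Y_{a+1}[k]-m$. Let $R$ be the rank, among the last $n-k$ items, of the best item at stages $k+1,\dots,l$. The variables $Y,V,R$ are independent. Both $V$ and $R$ have geometric tail bounds uniformly in $n,m$, and $\Prob(R=1)\geq c$.

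Given $Y=y$ and $R<y$, the rank $Z_1[k,l]$ is uniform on $\{1,\dots,y-1\}$. The mean difference of losses is then at least $(q(y)-q(1))/(y-1)$. Summing over $y$, the event $R<Y$ contributes at least $(c\log m-C)/m$.

If $R\geq Y$, then $Z_1[k,l]=Y_2[l]\leq R+a+V$. Indeed, for $R\leq m-a$ the best new item has rank at most $R+a$, and otherwise we use $Y_2[l]\leq m+V$. So this event contributes at least $-(a/m)\E[R\,q(R+a+V)]\geq-C/m$. This proves \eqref{log}.

By \eqref{log} and the left inequality in \eqref{sand}, there are constants $m_a$ and $C_a$ with
\begin{equation}\label{tail}
\sum_{m>m_a}\frac{\pi^n_m}{m}\,\Prob(N_m[k_1]=a)\leq C_a\sum_{1\leq m\leq m_a}\pi^n_m .
\end{equation}
Normalise so that $\sum_{1\leq m\leq m_1}\pi_m^n=1$. By \eqref{tail} for $a=1$, each $\pi^n_m$ with $m\geq1$ is bounded in $n$. Hence the right side of \eqref{tail} is bounded for every $a$. The hypergeometric probabilities satisfy
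$$\Prob(N_m[k]=a+1)\geq\frac{(k-a)(m-a)}{(a+1)n}\,\Prob(N_m[k]=a),\qquad a\geq0 .$$
Applying this $b+1$ times and using \eqref{tail}, we obtain for all $a,b\geq0$
\begin{equation}\label{mom}
\sum_{m\geq1}\pi^n_m\,m^b\,\Prob(N_m[k_1]\leq a)\leq C_{a,b}.
\end{equation}

\emph{Step 3: the limit.} Along a subsequence $\pi^n_m\to\pi_m$ for every $m\geq1$. The limit is nonzero by the normalisation, and \eqref{mom} with $a=b=0$ gives the growth bound. On either side of \eqref{sand} both ranks are at most $Y_{j+1}[k]$. Given $N_m[k]=a$, the variable $(Y_{j+1}[k]-m)_+$ has a uniform geometric tail bound. So the $m$th term of $D_{j,a}(k,l)$ is bounded in absolute value by
$$C\pi^n_m\,m^p\,\Prob(N_m[k_1]\leq a+1).$$
By \eqref{mom} the tails of these sums are uniformly small. For fixed $m$ the term converges to $\pi_m\E[\Delta_j;N_m(t_j)=a]$, because the scaled arrival times of the best items converge to independent uniform times and $q(Y_{j+1}[k])$ is uniformly integrable. Both sides of \eqref{sand} thus tend to $\E[\Delta_jw_a(t_j)]$.
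\end{proof}

It remains to show that \eqref{eq} has no such solution. We first extract a convolution equation from it.

\begin{lemma}\label{conv}
Let $j\geq2$. Suppose $\Delta_j$ is determined by the arrival times of the items $1,\dots,Y_i(t_j)$. Put $\gamma(y)=\E[\Delta_j;Y_i(t_j)=y]$. Then $\sum_y\gamma(y)\pi_{y+l}=0$ for all $l\geq0$.
\end{lemma}

\begin{proof}
Denote the sum by $h_l$. Since $|\gamma(y)|\leq Cy^C(1-t_j)^y$ and $t_j>t_1$, we have $h_l=O((1-t_1)^{-l})$. Equation \eqref{eq} with $a=i+b$ reads
$$\sum_{l\geq b}h_l\binom lb t_j^b(1-t_j)^{l-b}=0,\qquad b\geq0 .$$
So $\sum_lh_lz^l$, which is analytic for $|z|<1-t_1$, vanishes with all its derivatives at $z=1-t_j$.
\end{proof}

\subsection{Finitely many cutoffs}

Suppose $M<\infty$. At time $t_M$ we have $\Delta_M<0$ if $Y_M=M$. If $Y_M>M$, then $\Delta_M\geq0$, with positive conditional mean given $Y_1,\dots,Y_M$. Lemma \ref{conv} applies with $i=j=M$. As $\E\Delta_M=0$, it gives
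$$\pi_m=\sum_{l\geq1}p_l\,\pi_{m+l},\qquad m\geq M,$$
for a probability distribution with all $p_l>0$ and finite mean.

By a standard Choquet--Deny argument, $\pi_m$ equals a constant $\kappa$ for $m\geq M$. Indeed, $\pi_M\geq u_l\pi_{M+l}$, where $u_l$ is the probability that the random walk with steps $(p_l)$ visits $l$. So $\pi$ is bounded by the renewal theorem. It is then constant, since the limit law of the overshoot above a high level does not depend on the starting point.

For $a\leq M$ we have at time $t_M$
\begin{equation}\label{neg}
\E[\Delta_M;Y_a=a]=-\E[\Delta_M;Y_a>a]<0 .
\end{equation}
If $\kappa=0$, take the largest $a$ with $\pi_a>0$. Then $w_a=\pi_a1\{Y_a=a\}$, and \eqref{neg} contradicts \eqref{eq}. So $\kappa>0$. For $a=M-1\geq1$, equation \eqref{eq} becomes
\begin{equation}\label{two}
\kappa\,\E[\Delta_jG_M]+(\pi_{M-1}-\kappa)\,\E[\Delta_j;Y_{M-1}=M-1]=0,
\end{equation}
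with $G_M$ and $Y_{M-1}$ taken at time $t_j$.

First let $j=M$. Then $\E[\Delta_MG_M]=\E[\Delta_M(G_M-1)]>0$. By \eqref{neg} and \eqref{two}, $\pi_{M-1}>\kappa$.

Now let $j=M-1$. On the event $Y_{M-1}=M-1$ we have $\Delta_j=q(M-1)-q(Y_M(t_M))$, so the second expectation in \eqref{two} is negative. For the first, condition on the arrival times of the items $1,\dots,Y_{M-1}$, of which $G_M$ is independent. If one of these items arrives in $(t_{M-1},t_M]$, then $\Delta_j$ is determined. Otherwise $Z_j(t_j)=Y_{M-1}+G'$, where $G'$ counts the further items up to the first that arrives by time $t_M$. Since $G_M-G'$ is independent of $G'$, the conditional covariance of $\Delta_j$ and $G_M$ is then
$$-\Cov\bigl(q(Y_{M-1}+G'),G'\bigr)\leq0 .$$
The inequality is strict when $Y_{M-1}=M-1$. As $\E\Delta_j=0$, it follows that $\E[\Delta_jG_M]<0$. Now \eqref{two} gives $\pi_{M-1}<\kappa$. This contradiction proves Theorem \ref{main2} for $M<\infty$.

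\subsection{Infinitely many cutoffs}

Suppose $M=\infty$. We show that the late cutoffs force $\pi$ to decrease, and then that no decreasing sequence satisfies the convolution equations.

\begin{lemma}\label{decr}
We have $\pi_1>\pi_2>\cdots>0$.
\end{lemma}

\begin{proof}
Since $\pi\neq0$, it suffices to exclude two cases for each $a$. The first is $\pi_{a+1}\geq\pi_a$ with $\pi_{a+1}>0$, and the second is $\pi_a>\pi_{a+1}=0$. We treat the first. In the second, the quantities \eqref{force} and \eqref{slope} below are negative, and the same proof applies with the signs reversed.

Write $w=w_a(t)$, $\varepsilon=1-t$ and $\varepsilon_j=1-t_j$. Throughout, $j$ is large, $t_j\leq t\leq t_{j+1}$, and constants do not depend on $j$ or $t$.

\emph{Step 1: a covariance bound.} Let $X=Y_{a+1}-a-1$. Then $\Prob(X=x)\leq\binom{a+x}a\varepsilon^x$ and $w\leq C^{X+1}$. For $i\leq a+1$ this gives $\Cov(w,q(Y_i))=O(\varepsilon)$. For $i>a+1$ the variable $Y_i-X$ is independent of $(w,X)$, so
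$$\Cov(w,q(Y_i))=\E\bigl[(w-\E w)\,(q(Y_i)-q(Y_i-X))\bigr].$$
The $Y_i$ are distinct integers, so by \eqref{growth}
$$\sum_{a+1<i\leq j}(q(Y_i)-q(Y_i-X))\leq Xq(Y_j)\leq XC^Xq(Y_j-X).$$
Since $1\leq Q_j(t)\leq v(t)$, we conclude that
\begin{equation}\label{cov}
\sum_{i\leq j}|\Cov(w,q(Y_i))|\leq C\varepsilon\,v(t).
\end{equation}

\emph{Step 2: a differential inequality.} Put $W(t)=\E[w_a(t)q(Z_j(t))]$ and $u(t)=W(t)-v(t)\,\E w_a(t)$. By \eqref{eq} these functions are continuous at the cutoffs, and
\begin{equation}\label{ucut}
u(t_j)=\Cov\bigl(w_a(t_j),q(Y_j(t_j))\bigr).
\end{equation}
Consider the first arrival after $t$ of relative rank at most $j$. It occurs in $ds$ with a given relative rank $i$ with probability $(t/s)^j\,ds/s$, and then $(Y_1(s),\dots,Y_{j+1}(s))$ has its unconditional law. In terms of time $s$, the weight $w_a(t)$ equals
$$w^{(i)}=\begin{cases}w_{a+1},&i\leq a,\\ w_a+w_{a+1},&i=a+1,\\ w_a,&i>a+1.\end{cases}$$
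Therefore
$$W(t)=\int_t^{t_{j+1}}\Bigl(\frac ts\Bigr)^j\sum_{i\leq j}\E[w^{(i)}(s)q(Y_i(s))]\,\frac{ds}s+\Bigl(\frac t{t_{j+1}}\Bigr)^jW(t_{j+1}).$$
The same formula gives $v$ if the weights are replaced by $1$, and gives $\E w_a$ if $q$ is replaced by $1$. Differentiating all three,
$$tu'=ju-\sum_{i\leq j}\Cov(w,q(Y_i))+\sum_{i\leq a+1}\E\bigl[(w^{(i)}-w)(v-q(Y_i))\bigr].$$
As $t\to1$, the last sum divided by $v(t)$ tends to
\begin{equation}\label{force}
(\pi_{a+1}-\pi_a)\sum_{i\leq a}\Bigl(1-\frac{q(i)}{q(\infty)}\Bigr)+\pi_{a+1}\Bigl(1-\frac{q(a+1)}{q(\infty)}\Bigr),
\end{equation}
which is positive. By \eqref{cov}, $tu'-ju\geq c$ for $t$ near $1$.

Let $S(t)$ be the probability that the rule in (b) has not stopped by time $t$. Then $tS'=-jS$, so $(Su)'\geq cS$. Also $Sv\leq v(0)$, so \eqref{cov} and \eqref{ucut} give $S(t_l)u(t_l)\to0$ as $l\to\infty$. Integrating from $t_j$,
$$-u(t_j)\geq c\int_{t_j}^{t_{j+1}}\frac{S(t)}{S(t_j)}\,dt\geq c\,2^{-j}(\varepsilon_j-\varepsilon_{j+1}).$$
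Since $\varepsilon_j\to0$, we have $\varepsilon_j-\varepsilon_{j+1}\geq\varepsilon_j/j^2$ infinitely often. Thus
\begin{equation}\label{upper}
u(t_j)\leq-c\,2^{-j}j^{-2}\varepsilon_j\quad\text{for infinitely many }j.
\end{equation}

\emph{Step 3: the opposite bound.} At time $t_j$ put $H=Y_j-j$ and $\varphi(h)=\E[w\,|\,H=h]$. Given $H=h$, the gaps $G_1,\dots,G_j$ form a uniform composition of $j+h$. Increasing the $i$th part by one with probability $G_i/(j+h)$ produces a uniform composition of $j+h+1$. Let $\nabla_iw$ be the resulting change of $w$. Then
$$(j+h)(\varphi(h+1)-\varphi(h))=\E\Bigl[\sum_{i\leq a+1}G_i\nabla_iw\,\Big|\,H=h\Bigr].$$
The sum is bounded in absolute value by $C^{X+1}$. On $X=0$ it equals
\begin{equation}\label{slope}
(a+1)\pi_{a+1}-a\pi_a,
\end{equation}
which is positive. Moreover $\Prob(X=x\,|\,H=h)\leq\binom{a+x}a(h/j)^x$. So there is $\eta\in(0,1)$, independent of $j$, such that $\varphi$ increases on $0\leq h\leq\eta j$.

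With $H'$ an independent copy of $H$, \eqref{ucut} reads
$$u(t_j)=\tfrac12\E\bigl[(\varphi(H)-\varphi(H'))(q(j+H)-q(j+H'))\bigr].$$
The integrand is nonnegative when $H,H'\leq\eta j$. We have $\|w\|_4\leq C$ and $\|q(Y_j)\|_4\leq Cj^p$. Also $\Prob(H>\eta j)\leq4^j\varepsilon_j^{\eta j}$, since this event requires more than $\eta j$ of the best $2j$ items to arrive after $t_j$. H\"older's inequality gives
$$u(t_j)\geq-Cj^p\,2^j\varepsilon_j^{\eta j/2}.$$
As $\varepsilon_j\to0$, this contradicts \eqref{upper}.
\end{proof}

For $j\geq2$ put $\gamma_j(y)=\E[\Delta_j;Y_{j+1}(t_j)=y]$ and $\Gamma_j(\theta)=\sum_y\gamma_j(y)\theta^y$. Each $\Gamma_j$ is analytic in a neighbourhood of the closed unit disc.

\begin{lemma}\label{zero}
The functions $\Gamma_2,\Gamma_3,\dots$ have no common zero in $(0,1)$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$. We use the time change $t'=1-\theta(1-t)$, familiar from the geometric prior in the random arrivals problem \cite{BS}. Define $\Delta_j'$ like $\Delta_j$, with the cutoffs $t_j',t_{j+1}'$.

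A given value of $(Y_1,\dots,Y_{j+1})$ with $Y_{j+1}=y$ has probability $t^{j+1}(1-t)^{y-j-1}$ at time $t$. Given this value, $\Delta_j$ and $\Delta'_j$ have the same law, because the missing items arrive uniformly in the remaining time. Hence
$$\Gamma_j(\theta)=(\theta t_j/t_j')^{j+1}\,\E\Delta_j'.$$

Suppose these all vanish. Let $\tau'$ be the rule with cutoffs $t_j'$, started at time $t_2'$, and let $Z'$ be the rank it selects. Combining the equations $\E\Delta'_j=0$ for $2\leq j<l$ gives
$$Q_2(t_2')=\E[q(Z');\tau'\leq t_l']+\Prob(\tau'>t_l')\,Q_l(t_l').$$
Let $l\to\infty$. Since $Q_l\geq q(l)$, we find that $Q_2(t_2')$ is at least the risk of $\tau'$. Thus
$$Q_2(t_2')\geq v(t_2')\geq v(t_2)=Q_2(t_2).$$
This is impossible, as $t_2'>t_2$ and $Q_2$ is strictly decreasing.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main2}]
Put $d_m=\pi_m-\pi_{m+1}$ for $m\geq1$, and $d_0=0$. By Lemma \ref{decr} this sequence is summable, and positive for $m\geq1$. Lemma \ref{conv} with $i=j+1$ gives
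\begin{equation}\label{dconv}
\sum_y\gamma_j(y)\,d_{y+l}=0,\qquad l\geq0,\ j\geq2 .
\end{equation}
That is, $\Gamma_j(B)d=0$, where $B$ is the left shift on bounded sequences.

By Lemma \ref{zero} some $\Gamma_j$ is not identically zero. Factor it as $\Gamma_j=FP$, where $P$ is a polynomial and $F$ is analytic and free of zeros in a neighbourhood of the closed unit disc. The operator $F(B)$ is invertible, so $P(B)d=0$. Hence $D(z)=\sum_md_mz^m$ is rational. It is not a polynomial, so its radius of convergence $z_0$ is finite. By Pringsheim's theorem $z_0$ is a pole, and $z_0>1$ because $d$ is summable.

Now take any $j\geq2$ and $1<z<z_0$. Multiply \eqref{dconv} by $z^l/D(z)$ and sum over $l$ to get
$$\sum_y\gamma_j(y)z^{-y}\,\frac{\sum_{m\geq y}d_mz^m}{D(z)}=0 .$$
The fractions lie in $[0,1]$ and tend to $1$ as $z\uparrow z_0$. So $\Gamma_j(1/z_0)=0$ for every $j\geq2$, contrary to Lemma \ref{zero}.
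\end{proof}

\section{Examples of games with a saddle point}

To apply Theorem \ref{main1}, give a word with $r$ distinct letters, of multiplicities $\alpha_1,\dots,\alpha_r$, the weight $\varepsilon^r\omega(\alpha_1,\dots,\alpha_r)$ with $\omega>0$. As $\varepsilon\to0$, the leading term of \eqref{LP} comes from the words with the same letters as $g$. So it is enough to check that each decision of $\rho$ is strictly better than the single deviation, given the observed letters and given that no new letter will appear. Conditions \eqref{LP}, \eqref{A} and \eqref{B} then hold for small $\varepsilon$.

\begin{example}
For best choice take $\omega=1/(\alpha_2\cdots\alpha_r)$. Given observed multiplicities $a_1,\dots,a_r$ with sum $k$, the remaining letters follow a P\'olya urn with weights $a_1+1,a_2,\dots,a_r$. The next item is the best so far with probability
$$\frac{a_1+1}{k+1}\cdot\frac1{a_1+1}=\frac1{k+1},$$
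whatever the history. The stopping and continuation risks are therefore those of the rank problem, which has no neutral pair for $n>2$. This recovers the existence theorem of \cite{googol}.
\end{example}

\begin{example}
For $q(i)=i$ and $n=5$, the rule $\rho$ passes the first item, accepts relative rank $1$ at stages $2$ and $3$, and accepts relative ranks $1$ and $2$ at stage $4$. Take $\omega=1$. Each change of letter then acts as a phantom item among those observed. So the next item falls into the $k+1$ gaps with probabilities proportional to $(1,b_2,\dots,b_k,1)$, where $b_i=2$ if the letter changes across the $i$th gap and $b_i=1$ otherwise.

At stage $4$, the stopping risk less the continuation risk is proportional to $b_2-b_3-2b_4-1<0$ for relative rank $2$, and to $2b_2+b_3-b_4+1>0$ for relative rank $3$. The risks at the earlier stages are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
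\hline
stage&gap weights&stop at rank $1$&continue&stop at rank $2$\\ \hline
1&$(1,1)$&$3$&$41/20$&\\
2&$(1,1,1)$&$2$&$21/10$&$4$\\
2&$(1,2,1)$&$7/4$&$43/20$&$17/4$\\
3&$(1,1,1,1)$&$3/2$&$12/5$&$3$\\
3&$(1,2,1,1)$&$7/5$&$7/3$&$16/5$\\
3&$(1,1,2,1)$&$7/5$&$38/15$&$14/5$\\
3&$(1,2,2,1)$&$4/3$&$17/7$&$3$\\ \hline
\end{tabular}
\end{center}
Every comparison strictly favours $\rho$, so a noninformative distribution exists for $n=5$. By \cite{GK} none exists for even $n$, and by Theorem \ref{main2} none exists for large odd $n$ either.
\end{example}

\end{document}
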